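\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-non}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{Limiting R\'enyi entropies of determinantal\\ and strongly Rayleigh processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
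We show that M\'esz\'aros's convergence theorem for the entropy of determinantal processes holds for the R\'enyi entropy of order $\beta$ if and only if $0<\beta\le 2$. In this range it extends to all strongly Rayleigh processes, and it has a version that needs neither an underlying graph nor tightness.
\end{abstract}

\section{Introduction}

Let $V$ be a finite set and let $T$ be a \emph{positive contraction}, that is, a Hermitian $V\times V$ matrix with $0\le T\le I$. The \emph{determinantal process} $B^T$ is the random subset of $V$ with $\P(S\subset B^T)=\det(T_{ij})_{i,j\in S}$ for all $S\subset V$, see \cite{lydet}. Our subject is the \emph{R\'enyi entropy} of such random subsets,
\[
H_\beta(B)=\frac1{1-\beta}\log\sum_{S\subset V}\P(B=S)^\beta .
\]
The orders $0$, $1$ and $\infty$ are defined by continuity. They give the logarithm of the size of the support, the Shannon entropy, and $-\log\max_S\P(B=S)$, respectively. If $\mu$ is the law of $B$, then $H_1(B)$ is the mean of $-\log\mu(B)$, while the R\'enyi entropies encode its whole moment generating function.

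Let $G_n$ be graphs with degrees at most $D$ on finite sets $V_n$, and let $P_n$ be orthogonal projections indexed by $V_n$. M\'esz\'aros \cite{mes} proved that $H_1(B^{P_n})/|V_n|$ converges whenever $(G_n,P_n)$ is Benjamini--Schramm convergent and tight. This generalizes the tree entropy theorem of Lyons \cite{treeent}. We determine all the orders for which this statement is true. We also replace projection kernels by the larger class of strongly Rayleigh processes, which in general have no kernel.

\begin{theorem-non}
Let $D\ge3$ and $\beta\in[0,\infty]$. The following are equivalent.
\begin{enumerate}[i)]
\item The limit of $H_\beta(B^{P_n})/|V_n|$ exists for every tight, Benjamini--Schramm convergent sequence $(G_n,P_n)$, where the $P_n$ are orthogonal projections.
\item The limit of $H_\beta(B_n)/|V_n|$ exists for every tight, Benjamini--Schramm convergent sequence $(G_n,B_n)$, where the $B_n$ are strongly Rayleigh.
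\item We have $0<\beta\le2$.
\end{enumerate}
\end{theorem-non}

This is the combination of Theorems \ref{thm:local} and \ref{thm:sharp} below. For $\beta=1$ we also recover the formula of \cite{mes} for the limit. Since $B^T$ is strongly Rayleigh for every positive contraction, tightness suffices for these kernels too, which was left open in \cite[Section 5]{mes}.

The positive part is deduced from a statement in which no graph appears. By Theorem \ref{thm:main}, for $0<\beta\le2$ the quantity $H_\beta(B)/|V|$ is determined up to an error $\varepsilon$ by finitely many averages of products of cumulants, uniformly over all strongly Rayleigh processes. This gives a graph-free notion of convergence of the kind suggested in the introduction of \cite{mes}, and it works for all of these orders.

We are not aware of an earlier convergence theorem for general kernels and $\beta\neq1$ in the literature. M\'esz\'aros and Peled \cite{mp} recently found the asymptotic Shannon entropy, and proved equipartition, for a class of determinantal processes on incidence graphs whose degrees tend to infinity. In physics, $H_\beta(B^T)$ is studied as the Shannon--R\'enyi entropy of free fermions, see for example \cite{nrr}. There is also related work on sampling. Anari, Liu, Oveis Gharan and Vinzant \cite{alov} sample from powers $\beta\le1$ of determinantal measures in polynomial time. The counting algorithms \cite{oai2,cl} for common bases of two matroids handle products of two log-concave weights, as we must for $\beta>1$. Invariant strongly Rayleigh processes on groups were shown to be factors of i.i.d.\ in \cite{oai1}. Of these works we only use a theorem from \cite{alov}. Note that efficient approximability does not imply convergence, as the case $\beta=0$ shows.

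Let us outline the proof. Adding a little independent noise to $B$ barely changes $H_\beta(B)/|V|$. It also moves the probabilities into a zero-free region of a polynomial, so that $\log\mu$ has a uniformly convergent Taylor expansion, as in Barvinok's method \cite{barv}. Next we write $\mu^\beta=\mu^{\beta/2}\cdot\mu^{\beta/2}$, and let the two factors see different sets, at a large price for each disagreement. If $\beta\le2$, then each factor comes from a Lorentzian polynomial. The main step, Lemma \ref{lem:cov}, is a covariance bound for the resulting two-layer measure. It implies that a certain Markov chain comes within relative entropy $\varepsilon|V|$ of this measure in a bounded number of steps, and we simulate these steps by rules that only use finitely many orders of cumulants. For $\beta>2$ we show that $H_\beta$ distinguishes a Ramanujan graph of large degree from its bipartite double cover.

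\medskip
\textbf{Structure of the paper.}
Section \ref{sec:def} contains the definitions and the precise statements. In Section \ref{sec:rules} we develop the Taylor expansion and the rules built from it. Section \ref{sec:two} treats the two-layer measures. The three theorems are proved in Sections \ref{sec:main}, \ref{sec:local} and \ref{sec:sharp}.

\section{Definitions and statements of the results}\label{sec:def}

\subsection{Strongly Rayleigh processes}

A polynomial is \emph{stable} if it does not vanish when all its variables are in the open upper half-plane. A random subset $B$ of a non-empty finite set $V$ is \emph{strongly Rayleigh} if $g(z)=\E\prod_{i\in B}z_i$ is stable. We identify sets with their indicator vectors. We also use the \emph{spins} $\sigma_i=2\cdot\one(i\in B)-1$. A \emph{tilt} of a measure on subsets is obtained by multiplying the probability of each set $S$ by $\prod_{i\in S}\lambda_i$, where $\lambda_i>0$, and normalizing.

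Tilts and products of strongly Rayleigh measures are clearly strongly Rayleigh. We use the following results of Borcea, Br\"and\'en and Liggett \cite[Proposition 3.5, Theorems 4.9 and 4.2]{bbl}, and of Pemantle and Peres \cite[Theorem 3.1]{pp}. In the last three, $B$ is strongly Rayleigh.
\begin{enumerate}[(R1)]
\item The process $B^T$ is strongly Rayleigh for every positive contraction $T$.
\item The set $B$ is \emph{negatively associated}: two increasing functions of disjoint sets of spins have non-positive covariance.
\item Given $B$, let $B'$ be a uniform subset of size $|V|-|B|$ of a disjoint copy of $V$. Then $B\cup B'$ is strongly Rayleigh.
\item If $|B|=k$ almost surely and $f$ is $1$-Lipschitz in the Hamming metric, then we have $\P(f(B)-\E f(B)\ge a)\le e^{-a^2/(8k)}$ for $a>0$.
\end{enumerate}
By (R3) and (R4), there is an absolute constant $C_0$ such that for every strongly Rayleigh $B$, every $1$-Lipschitz $f$ and every real $\lambda$,
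\begin{equation}\label{eq:subg}
\log\E e^{\lambda(f(B)-\E f(B))}\le C_0\lambda^2|V|.
\end{equation}

\subsection{Local convergence and tightness}

Let $G_n$ be a graph on $V_n$ with degrees at most $D$, and let $B_n$ be a random subset of $V_n$. We write $N_r(o)$ for the ball of radius $r$ around a vertex $o$. The \emph{$r$-sample} at $o$ is the rooted graph induced on $N_r(o)$, together with the law of $B_n\cap N_r(o)$. Up to rooted isomorphism, the $r$-samples form a compact space, namely a finite union of quotients of simplices. We call $(G_n,B_n)$ \emph{Benjamini--Schramm convergent} if for every $r$ the $r$-sample at a uniform random vertex converges in distribution. We call it \emph{tight} if
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\frac1{|V_n|}\sum_{\substack{i,j\in V_n\\ d_{G_n}(i,j)>R}}|\Cov(\sigma_i,\sigma_j)|=0 .
\]

For pairs $(G_n,T_n)$, the definitions in \cite{mes} use the submatrix of $T_n$ on $N_r(o)$ in place of the law, $|T_n(i,j)|^2$ in place of the covariance, and a supremum over $n$ in place of the upper limit. The law of $B^T\cap N_r(o)$ is a continuous function of this submatrix, and $\Cov(\sigma_i,\sigma_j)=-4|T_{ij}|^2$ for $i\ne j$. So if $(G_n,T_n)$ is convergent and tight in that sense, then $(G_n,B^{T_n})$ is convergent and tight in ours.

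\subsection{Cumulant densities}

For a random subset $B$ of $V$, let
\[
p(z)=\E\prod_{i\in V}(1+z_i\sigma_i),\qquad c(i_1,\dots,i_k)=\partial_{i_1}\cdots\partial_{i_k}\log p\,(0).
\]
Note that $\P(\sigma=s)=2^{-|V|}p(s)$ for $s\in\{\pm1\}^V$. If the indices are distinct, then $c(i_1,\dots,i_k)$ is the joint cumulant of the corresponding spins. For $B=B^T$ and $A=2T-I$, expanding in principal minors gives
\begin{equation}\label{eq:det}
p(z)=\det(I+\diag(z)A),
\end{equation}
so that $c(i)=A_{ii}$, $c(i,j)=-|A_{ij}|^2$, $c(i,j,k)=2\operatorname{Re}(A_{ij}A_{jk}A_{ki})$, and so on.

A \emph{pattern} $F$ is a finite connected hypergraph with a non-empty vertex set $V(F)$. Its edges are non-empty tuples of vertices. Edges may be repeated, and so may the vertices within an edge. The \emph{cumulant density} of $F$ in $B$ is
\[
t(F,B)=\frac1{|V|}\sum_{\varphi:V(F)\to V}\ \prod_{e\in E(F)}c(\varphi(e)).
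\]
A sequence $(B_n)$ is \emph{cumulant convergent} if $t(F,B_n)$ converges for every pattern $F$. By Lemma \ref{lem:means}, each $t(F,\cdot)$ is bounded on the class of strongly Rayleigh processes. Thus every sequence of such processes has a cumulant convergent subsequence.

\subsection{Our main theorems}

\begin{theorem}\label{thm:main}
Let $0<\beta\le2$ and $\varepsilon>0$. There are patterns $F_1,\dots,F_m$ and real numbers $a_1,\dots,a_m$ such that
\[
\Big|\frac{H_\beta(B)}{|V|}-\sum_{j=1}^m a_j\,t(F_j,B)\Big|\le\varepsilon
\]
for every finite set $V$ and every strongly Rayleigh subset $B$ of $V$. In particular, $H_\beta(B_n)/|V_n|$ converges along every cumulant convergent sequence of strongly Rayleigh processes.
\end{theorem}

Let $o$ be a uniform random vertex of a finite graph $G$, and let $\Pi_o$ be the set of vertices that precede $o$ in an independent uniform random ordering. We put
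\[
\bar h_r(G,B)=\E\, H\big(\sigma_o\,\big|\,\sigma_j,\ j\in\Pi_o\cap N_r(o)\big),
\]
where $H$ is the conditional Shannon entropy, and the expectation is over $o$ and the ordering.

\begin{theorem}\label{thm:local}
Let $(G_n,B_n)$ be tight and Benjamini--Schramm convergent, where the $B_n$ are strongly Rayleigh. Then $(B_n)$ is cumulant convergent, and
\[
h_\beta=\lim_{n\to\infty}\frac{H_\beta(B_n)}{|V_n|}
\]
exists for all $0<\beta\le2$. It only depends on $\beta$ and the limiting distributions of the $r$-samples. Moreover,
\begin{equation}\label{eq:h1}
h_1=\lim_{r\to\infty}\lim_{n\to\infty}\bar h_r(G_n,B_n).
\end{equation}
\end{theorem}

If $(G_n,T_n)$ converges to $(G,o,T)$ and $B_n=B^{T_n}$, then by martingale convergence the right side of \eqref{eq:h1} is the quantity $\bar h(G,o,T)$ of \cite{mes}. For $\beta\ne1$ our proof gives an approximation scheme for $h_\beta$, but no closed formula.

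\begin{theorem}\label{thm:sharp}
Let $\beta=0$ or $2<\beta\le\infty$. There are graphs $G_n$ with degrees at most $3$ and real orthogonal projections $P_n$ such that $(G_n,P_n)$ is Benjamini--Schramm convergent and tight in the sense of \cite{mes}, but $H_\beta(B^{P_n})/|V_n|$ does not converge.
\end{theorem}

\subsection{Two examples: The role of the hypotheses}

Fix $\beta\in(0,2]$ with $\beta\ne1$. Let $G_n$ be the graph on $n$ vertices without edges, and let $B_n$ contain each vertex independently with probability $1/3$. All but an exponentially small fraction of $\sum_S\P(B_n=S)^\beta$ comes from sets with density close to $1/(1+2^\beta)\ne1/3$.

First, condition $B_n$ on the event $\big||B_n|/n-1/3\big|\le\eta$, where $\eta>0$ is small and fixed. The result is exchangeable with an ultra log-concave rank sequence, so it is negatively associated \cite[Theorem 2.7]{pem}. It is exponentially close to $B_n$ in total variation, so it is tight and has the same local limit. Yet its R\'enyi entropy differs from that of $B_n$ by an amount linear in $n$. Thus negative association is not enough in Theorem \ref{thm:local}.

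Second, a uniform subset of size $\lfloor n/3\rfloor$ is strongly Rayleigh, has the same local limit as $B_n$, and its off-diagonal covariances are $O(1/n)$. Its R\'enyi entropy is $H_1(B_n)+o(n)$, which again differs from $H_\beta(B_n)$ by a linear amount. So a graph-free notion of convergence cannot discard small covariances.

\section{Taylor expansions and local rules}\label{sec:rules}

In this section $B$ is a strongly Rayleigh subset of $V$.

\subsection{Estimates in the polydisc}

Let $u=(u_i)_{i\in V}$, where $u_i=\partial_ip/p$. Let $q_k$ be the part of degree $k$ of the Taylor series of $u$, so
\[
q_k(y)_i=\frac1{k!}\sum_{j_1,\dots,j_k\in V}c(i,j_1,\dots,j_k)\,y_{j_1}\cdots y_{j_k}.
\]

\begin{lemma}\label{lem:analytic}
A random set is strongly Rayleigh if and only if its polynomial $p$ is stable. In this case $p$ has no zeros in the open unit polydisc, and the following hold.
\begin{enumerate}[(a)]
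\item In this polydisc $|u_i(z)|\le1/(1-|z_i|)$.
\item For $y\in\mathbb C^V$ we have $\|q_k(y)\|_\infty\le e(k+1)\|y\|_\infty^k$.
\item With respect to the $\ell^1$ norm, $u$ is $4(1-\rho)^{-2}$-Lipschitz on $[-\rho,\rho]^V$ for $\rho<1$, and $q_k$ is $e(k+1)(M+1)^k$-Lipschitz on $[-M,M]^V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $p(z)=g\big((\tfrac{1+z_i}{1-z_i})_{i\in V}\big)\prod_i(1-z_i)$. The map $z\mapsto\frac{1+z}{1-z}$ is a bijection of the upper half-plane, which gives the first statement. It also sends the unit disc to the right half-plane. By (R3), $g$ is obtained from a homogeneous stable polynomial by setting some variables equal to $1$. Multiplying all the variables of that polynomial by $\sqrt{-1}$, we see that $g$ does not vanish when all its variables have positive real part. So $p$ has no zeros in the polydisc.

As $p$ is affine in $z_i$, either $u_i(z)=0$ or $u_i(z)=1/(z_i-\zeta)$, where $\zeta$ is the zero of $p$ in this variable. Since $|\zeta|\ge1$, we get (a), and also (b) for $k=0$. For $k\ge1$ and $\|y\|_\infty=1$, Cauchy's estimate for $t\mapsto u_i(ty)$ on the circle $|t|=k/(k+1)$ gives (b).

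Let $z\in[-\rho,\rho]^V$ and $v\in\{\pm1\}^V$. Cauchy's estimate for $t\mapsto u_i(z+tv)$ on the circle $|t|=(1-\rho)/2$ shows that $\sum_j|\partial_ju_i(z)|\le4(1-\rho)^{-2}$. The Jacobian of $u$ is symmetric, so its absolute column sums have the same bound. This proves (c) for $u$. For $q_k$, whose Jacobian is also symmetric, use (b) and the circle $|t|=1$.
\end{proof}

\subsection{Adding noise}

For $0<\rho<1$, let $B^\rho$ be obtained from $B$ by flipping each spin independently with probability $(1-\rho)/2$. Let $\mu_\rho$ be the law of its spin vector $\sigma^\rho$. Let $\epsilon_\beta(\rho)$ be the R\'enyi entropy of a single coin with bias $(1-\rho)/2$. If $\beta>0$, then $\epsilon_\beta(\rho)\to0$ as $\rho\to1$.

\begin{lemma}\label{lem:noise}
Both $B^\rho$ and its complement are strongly Rayleigh, and $\mu_\rho(s)=2^{-|V|}p(\rho s)\ge(\frac{1-\rho}2)^{|V|}$. Flipping one spin changes $\log\mu_\rho$ by at most $L=\log\frac{1+\rho}{1-\rho}$. For $0<\beta<\infty$,
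\[
0\le H_\beta(B^\rho)-H_\beta(B)\le\epsilon_\beta(\rho)|V|.
\]
\end{lemma}

\begin{proof}
The polynomials of $B^\rho$ and of its complement are $p(\rho z)$ and $p(-\rho z)$. Both are stable, since $p$ is stable and real. The lower bound and the Lipschitz bound on $\mu_\rho$ hold conditionally on $B$, and they are preserved by averaging. The law of $B^\rho$ is an average of permutations of the law of $B$, so $H_\beta(B^\rho)\ge H_\beta(B)$ by Jensen's inequality. Finally, $B^\rho$ is a function of $B$ and the independent flips. R\'enyi entropy is additive for independent variables and cannot increase under a function, which gives the upper bound.
\end{proof}

\subsection{Polynomial and admissible rules}

Give each $i\in V$ a \emph{label} $\omega_i=(\omega_i^1,\omega_i^2,\dots)$, where all the $\omega_i^l$ are independent and uniform on $[0,1]$. A \emph{rule} $Y$ assigns to every strongly Rayleigh law on every finite set $V$ a vector $(Y_i)_{i\in V}$ of measurable functions of the labels. We require $|Y_i|$ to be bounded by a constant that depends only on the rule. A rule has access to the law of $B$, but not to a sample from it. Its \emph{mean} is
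\[
\langle Y\rangle_B=\frac1{|V|}\sum_{i\in V}\E Y_i .
\]

The \emph{polynomial rules} form the smallest class that contains the rules $Y_i=f(\omega_i)$, where $f$ is bounded and measurable, and is closed under linear combinations, coordinatewise products and the maps $Y\mapsto q_k(Y)$ for $k\ge0$. These are indeed rules by Lemma \ref{lem:analytic}(b).

\begin{lemma}\label{lem:means}
The means of polynomial rules are exactly the finite linear combinations of cumulant densities.
\end{lemma}

\begin{proof}
For a pattern $F$ with a root $v_0$ and bounded measurable functions $f_v$, consider
\begin{equation}\label{eq:tree}
Y_i=\sum_{\substack{\varphi:V(F)\to V\\ \varphi(v_0)=i}}\ \prod_{e\in E(F)}c(\varphi(e))\prod_{v\in V(F)}f_v(\omega_{\varphi(v)}).
\end{equation}
Every polynomial rule is a linear combination of such expressions. Indeed, taking a product glues two roots together, and $q_k$, expanded multilinearly, joins a new root to $k$ old ones by a new edge. The expectation of the last product in \eqref{eq:tree} only depends on the partition of $V(F)$ into the fibers of $\varphi$. By M\"obius inversion on the lattice of partitions, the mean of \eqref{eq:tree} is a linear combination of the densities of the quotients of $F$.

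For the converse, consider the bipartite incidence multigraph of $F$, which has one link for each position in each edge. If this is a tree, then \eqref{eq:tree} is a polynomial rule. To see this, evaluate the sum from the leaves towards the root, and use polarization to express the symmetric multilinear form of $q_k$ through $q_k$ itself. In general, choose a spanning tree of the incidence multigraph. For the $l$th link outside the tree, replace the vertex $v$ in that position by a new vertex $v'$, and insert the factor $\xi^l_{\varphi(v)}\xi^l_{\varphi(v')}$, where $\xi_i^l=\sgn(\omega_i^l-\frac12)$. The new incidence multigraph is a tree. The inserted factors are independent, with expectations $\one(\varphi(v)=\varphi(v'))$. So we have found a polynomial rule with mean $t(F,B)$.
\end{proof}

A rule $Y$ is \emph{admissible} if for every $\varepsilon>0$ there is a polynomial rule $Y'$ with $\langle|Y-Y'|\rangle_B\le\varepsilon$ for all $B$. A real function of strongly Rayleigh laws is \emph{estimable} if it is a uniform limit of finite linear combinations of cumulant densities. Both classes are vector spaces, and they are closed under the respective approximations. By Lemma \ref{lem:means}, the mean of an admissible rule is estimable. Theorem \ref{thm:main} says that $H_\beta(B)/|V|$ is estimable.

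\begin{lemma}\label{lem:closure}
Let $Y,Y^1,\dots,Y^m$ be admissible.
\begin{enumerate}[(a)]
\item If $f:\R^m\to\R$ is continuous, then $f(Y^1_i,\dots,Y^m_i)$ defines an admissible rule.
\item The rule $q_k(Y)$ is admissible. If $Y$ takes values in $[-1,1]$ and $0<\rho<1$, then $u(\rho Y)$ is admissible and $|V|^{-1}\E\log p(\rho Y)$ is estimable.
\item If $Y$ does not depend on the $l$th coordinates of the labels, then $\one(\omega_i^l\le Y_i)$ defines an admissible rule.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $|Y_i|\le M$. Then the approximating polynomial rules $Y'$ can be chosen bounded by $M+1$. For this, apply to $Y'$ a polynomial that is uniformly close, on the bounded range of $Y'$, to the truncation at $\pm M$. Now (a) follows from the Weierstrass theorem, since polynomials are Lipschitz on bounded sets. The first claim of (b) follows from Lemma \ref{lem:analytic}(c). For the other two claims we use the series
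\[
u(\rho y)=\sum_{k\ge0}\rho^kq_k(y),\qquad
\frac{\log p(\rho y)}{|V|}=\sum_{k\ge0}\frac{\rho^{k+1}}{k+1}\cdot\frac1{|V|}\sum_{i\in V}y_i\,q_k(y)_i .
\]
By Lemma \ref{lem:analytic}(b), they converge uniformly in $y\in[-1,1]^V$ and in $B$. In (c) we have $\P(|Y_i-\omega_i^l|\le\eta)\le2\eta$. So the indicator can be approximated by continuous functions of $Y_i-\omega_i^l$, and (a) applies.
\end{proof}

\section{Two-layer measures and the field dynamics}\label{sec:two}

\subsection{A covariance inequality}

Lorentzian polynomials, introduced by Br\"and\'en and Huh \cite{bh}, are the same as homogeneous strongly log-concave polynomials. We need only the following facts about them.
\begin{enumerate}[(L1)]
\item A homogeneous stable polynomial with non-negative coefficients is Lorentzian. A non-zero quadratic form with non-negative coefficients and at most one positive eigenvalue is stable \cite[Section 2.1]{bh}.
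\item The logarithm of a non-zero Lorentzian polynomial is concave on the positive orthant \cite[Theorem 2.30]{bh}.
\item Let $\Phi$ be a linear map from multi-affine polynomials in $z$ to polynomials in $y$ that sends homogeneous polynomials to homogeneous polynomials of the same degree. Suppose that its \emph{symbol} $\Phi[\prod_a(z_a+w_a)]$, computed with the $w_a$ as scalars, is Lorentzian in $(y,w)$. Then $\Phi$ sends Lorentzian polynomials to Lorentzian polynomials \cite[Theorem 3.2]{bh}.
\item Raising all the coefficients of a multi-affine Lorentzian polynomial to a power $\gamma\in(0,1]$ gives a Lorentzian polynomial \cite[Theorem 1.7]{alov}.
\end{enumerate}
The restriction $\beta\le2$ enters our proof only through (L4).

\begin{lemma}\label{lem:cov}
Let $W=V\times\{1,2\}$, let $m$ be a strongly Rayleigh measure on $\{0,1\}^W$, and let $\gamma,\delta\in(0,1]$. Let $\pi$ be the probability measure with
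\[
\pi(x)\propto m(x)^\gamma\prod_{i\in V}\delta^{2x_{(i,1)}x_{(i,2)}}.
\]
Then, with $C=\delta^{-2}$,
\begin{equation}\label{eq:cov}
\Var_\pi\Big(\sum_{a\in W}v_ax_a\Big)\le C\sum_{a\in W}v_a^2\,\E_\pi x_a\qquad\text{for all }v\in\R^W.
\end{equation}
The same holds for every tilt of $\pi$.
\end{lemma}

\begin{proof}
A tilt of $\pi$ has the same form as $\pi$, so it is enough to treat $\pi$. First we homogenize. Add to $W$ a set of $M$ points that are always present and $M$ points that are always absent, and then apply (R3). We get a strongly Rayleigh measure $\tilde m$ on the subsets of a fixed size of a set $\tilde W\supset W$. Define $\tilde\pi$ from $\tilde m$ by the formula in the lemma. Its marginal on $W$ is proportional to
\[
\pi(x)\binom{|W|+2M}{|x|+M}^{1-\gamma},
\]
so this marginal tends to $\pi$ as $M\to\infty$. It thus suffices to prove \eqref{eq:cov} under $\tilde\pi$. By (L1) and (L4), the polynomial $f(z)=\sum_x\tilde m(x)^\gamma\prod_az_a^{x_a}$ is Lorentzian.

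For each pair $a=(i,1)$, $b=(i,2)$, let
\[
\ell_a=\frac{y_a+y_b}2+\delta\,\frac{y_a-y_b}2,\qquad \ell_b=\frac{y_a+y_b}2-\delta\,\frac{y_a-y_b}2 .
\]
Define a linear map $\Phi$ on multi-affine monomials factor by factor. On each pair it acts by
\[
1\mapsto1,\qquad z_a\mapsto\ell_a,\qquad z_b\mapsto\ell_b,\qquad z_az_b\mapsto\delta^2y_ay_b,
\]
and it sends $z_j$ to $y_j$ for $j\in\tilde W\setminus W$. The symbol of $\Phi$ is the product of the linear forms $y_j+w_j$ and of the quadratic forms
\[
w_aw_b+\ell_aw_b+\ell_bw_a+\delta^2y_ay_b=(\ell_a+w_a)(\ell_b+w_b)-\frac{1-\delta^2}4(y_a+y_b)^2 .
\]
The left side has non-negative coefficients, and the right side has at most one positive eigenvalue. By (L1) each factor is stable, so the symbol is stable and hence Lorentzian. By (L3) and (L2), $\log\Phi f$ is concave on the positive orthant.

We evaluate $\Phi f$ along the line $y=\one+t\dot y$. Here $\dot y_j=0$ outside $W$, and on each pair
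\[
\dot y_a=\frac{v_a+v_b}2+\frac{v_a-v_b}{2\delta},\qquad \dot y_b=\frac{v_a+v_b}2-\frac{v_a-v_b}{2\delta}.
\]
On this line $\ell_a=1+tv_a$ and $\ell_b=1+tv_b$. Moreover,
\[
\dot y_a+\dot y_b=v_a+v_b,\qquad \dot y_a^2+\dot y_b^2\le\delta^{-2}(v_a^2+v_b^2).
\]
For small $t$ we can write $\Phi f(\one+t\dot y)=\Phi f(\one)\,\E_{\tilde\pi}e^{\psi_x(t)}$. A pair contributes $0$, $\log(1+tv_a)$, $\log(1+tv_b)$ or $\log(1+t\dot y_a)+\log(1+t\dot y_b)$ to $\psi_x(t)$, according to which of its elements are in $x$. Therefore
\[
\psi_x(0)=0,\qquad\psi_x'(0)=\sum_{a\in W}v_ax_a,\qquad-\psi_x''(0)\le\delta^{-2}\sum_{a\in W}v_a^2x_a .
\]
Concavity at $t=0$ says that $\Var_{\tilde\pi}\psi_x'(0)+\E_{\tilde\pi}\psi_x''(0)\le0$, and the lemma follows.
\end{proof}

\subsection{Contraction of relative entropy}

Let $\pi$ be a fully supported probability measure on $\{0,1\}^W$. For $S\subset W$ and $0<\theta<1$, let $\pi^{S,\theta}$ be the probability measure proportional to $\pi(x)\theta^{|x|}\one(S\subset x)$. The \emph{field dynamics} of Chen, Feng, Yin and Zhang \cite{cfyz} is the following Markov kernel $K_\theta$. From the current set, delete each element independently with probability $\theta$. If $S$ is what remains, draw the new set from $\pi^{S,\theta}$.

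The next lemma is a known consequence of entropic independence; see Anari, Jain, Koehler, Pham and Vuong \cite{ajkpv}, and Chen and Eldan \cite{ce}. We include a proof of the version we need. Relative entropy is denoted by $\KL$.

\begin{lemma}\label{lem:field}
Suppose that every tilt of $\pi$ satisfies \eqref{eq:cov}. Then for every fully supported $\nu$,
\[
\KL(\nu K_\theta\,\|\,\pi)\le(1-\theta^C)\KL(\nu\,\|\,\pi).
\]
\end{lemma}

\begin{proof}
Let $\phi(s,t)=s\log(s/t)-s+t$. We first show that
\begin{equation}\label{eq:ei}
\sum_a\phi(\E_\nu x_a,\E_\pi x_a)\le C\KL(\nu\,\|\,\pi).
\end{equation}
Let $\Lambda^*$ be the Legendre transform of $h\mapsto\log\E_\pi e^{\sum h_ax_a}$. Its Hessian at $b\in(0,1)^W$ is the inverse of the covariance matrix of the tilt with mean $b$, so it is at least $C^{-1}\diag(1/b_a)$. The latter is the Hessian of $C^{-1}\sum_a\phi(b_a,\E_\pi x_a)$. Both functions vanish together with their gradients at $b=\E_\pi x$, so $\Lambda^*$ is the larger one. Since $\KL(\nu\,\|\,\pi)\ge\Lambda^*(\E_\nu x)$, we get \eqref{eq:ei}. Each tilt of $\pi^{S,\theta}$ is a limit of tilts of $\pi$. Hence \eqref{eq:ei} also holds for $\pi^{S,\theta}$, viewed as a measure on $\{0,1\}^{W\setminus S}$.

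Let $\nu_\theta(S)=\sum_{x\supset S}\nu(x)(1-\theta)^{|S|}\theta^{|x|-|S|}$ be the law of the set that remains after the deletions, and define $\pi_\theta$ in the same way. The conditional law of the original set given $S$ is $\nu^{S,\theta}$. Directly from the definition, we have
\[
(1-\theta)\partial_\theta\nu_\theta(S)=\sum_{a\notin S}\nu_\theta(S\cup a)-|S|\nu_\theta(S),\qquad
\nu_\theta(S\cup a)=\frac{1-\theta}\theta\,\nu_\theta(S)\,\E_{\nu^{S,\theta}}x_a
\]
for $a\notin S$, and likewise for $\pi$. Put $\mathcal D(\theta)=\KL(\nu_\theta\,\|\,\pi_\theta)$. The first identity and summation by parts give
\[
-(1-\theta)\mathcal D'(\theta)=\sum_S\sum_{a\notin S}\phi\Big(\nu_\theta(S\cup a),\ \frac{\nu_\theta(S)}{\pi_\theta(S)}\pi_\theta(S\cup a)\Big).
\]
Now we use the second identity, the homogeneity of $\phi$, inequality \eqref{eq:ei} and the chain rule:
\begin{align*}
-\theta\mathcal D'(\theta)&=\sum_S\nu_\theta(S)\sum_{a\notin S}\phi(\E_{\nu^{S,\theta}}x_a,\E_{\pi^{S,\theta}}x_a)\\
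&\le C\sum_S\nu_\theta(S)\KL(\nu^{S,\theta}\,\|\,\pi^{S,\theta})=C\big(\mathcal D(0)-\mathcal D(\theta)\big).
\end{align*}
So $\theta^{-C}(\mathcal D(0)-\mathcal D(\theta))$ is non-increasing. It tends to $\mathcal D(0)$ as $\theta\to1$, whence $\mathcal D(\theta)\le(1-\theta^C)\mathcal D(0)$. The second half of $K_\theta$ sends $\nu_\theta$ to $\nu K_\theta$ and $\pi_\theta$ to $\pi$, and it cannot increase relative entropy.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:main}

Fix $\rho,\delta\in(0,1)$, and let $W=V\times\{1,2\}$. No constant in this section depends on $V$ or $B$. To $x\in\{0,1\}^W$ we associate two spin vectors,
\[
s_i=2x_{(i,1)}-1,\qquad s_i'=1-2x_{(i,2)}.
\]
The number of sites where they disagree is
\[
d(x)=|V|-|x|+2\sum_{i\in V}x_{(i,1)}x_{(i,2)}.
\]
For real $\gamma$, we define
\[
\mathcal E(x)=\log\mu_\rho(s)+\log\mu_\rho(s'),\qquad Z(\gamma)=\sum_xe^{\gamma\mathcal E(x)}\delta^{d(x)},\qquad\pi_\gamma(x)=\frac{e^{\gamma\mathcal E(x)}\delta^{d(x)}}{Z(\gamma)}.
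\]
If $0<\gamma\le1$, then by Lemma \ref{lem:noise} the measure $m(x)\propto\mu_\rho(s)\mu_\rho(s')\delta^{-|x|/\gamma}$ is strongly Rayleigh. So Lemmas \ref{lem:cov} and \ref{lem:field} apply to $\pi_\gamma$, with $C=\delta^{-2}$.

A \emph{sampler} is a pair of admissible $\{0,1\}$-valued rules that use only finitely many coordinates of the labels. We view its output as a random subset of $W$.

\begin{lemma}\label{lem:sim}
Let $0<\gamma\le1$. There is a constant $\theta\in(0,1)$ with the following property. Let $K_\theta$ be the field dynamics of $\pi_\gamma$, let $\nu_0$ be the uniform measure, and let $\nu_k=\nu_0K_\theta^k$. For all $k\ge0$ and $\varepsilon>0$ there is a sampler $X'$ that, for every $B$, can be coupled with a set $X$ of law $\nu_k$ so that $\E|X\triangle X'|\le\varepsilon|W|$.
\end{lemma}

\begin{proof}
Since $p$ is multi-affine, flipping the spin $s_i$ multiplies $\mu_\rho(s)$ by
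\[
w_i(s)=1-2\rho s_iu_i(\rho s)\in[e^{-L},e^L].
\]
The odds $R_a(x)=\pi_\gamma(x\cup a)/\pi_\gamma(x\setminus a)$ are therefore
\begin{equation}\label{eq:odds}
R_{(i,1)}(x)=w_i(s)^{-\gamma s_i}\delta^{-s_i'},\qquad R_{(i,2)}(x)=w_i(s')^{\gamma s_i'}\delta^{s_i}.
\end{equation}
By parts (a) and (c) of Lemma \ref{lem:analytic}, there is a constant $C_1\ge1$ with $\sum_a|R_a(x)-R_a(y)|\le C_1|x\triangle y|$. We take $\theta=1/(2C_1)$ and $r_a=\theta R_a/(1+\theta R_a)$. Then
\begin{equation}\label{eq:half}
\sum_{a\in W}|r_a(x)-r_a(y)|\le\tfrac12|x\triangle y|.
\end{equation}
Let $r_a^S=1$ for $a\in S$, and $r_a^S=r_a$ otherwise. Under $\pi_\gamma^{S,\theta}$, this is the conditional probability that $x_a=1$ given the other coordinates.

Fix $\eta\in(0,1)$. In a \emph{sweep}, each $a\in W$ is active with probability $\eta$ and draws a uniform $U_a\in[0,1]$, all independently. In a \emph{parallel $S$-sweep}, all the active coordinates $x_a$ are replaced by $\one(U_a\le r_a^S(x))$ at once. In a \emph{sequential $S$-sweep}, they are updated one by one in a fixed order, always using the current configuration. Sequential $S$-sweeps preserve $\pi_\gamma^{S,\theta}$.

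Apply a parallel $S'$-sweep to $x$ and a sequential $S$-sweep to $y$, using the same randomness, and call the results $x^+$ and $y^+$. Let $y^a$ be the state of the sequential sweep just before it visits $a$. This state is independent of the randomness at $a$, so
\[
\E|x^+\triangle y^+|\le(1-\eta)|x\triangle y|+\eta|S\triangle S'|+\eta\sum_a|r_a(x)-r_a(y)|+\eta\,\E\sum_a|r_a(y)-r_a(y^a)|.
\]
Bound $|r_a(y)-r_a(y^a)|$ by the sum of the absolute changes of $r_a$ over all the steps of the sweep. By \eqref{eq:half}, each active step then contributes at most $1/2$ to the last sum. Thus
\[
\E|x^+\triangle y^+|\le(1-\eta/2)|x\triangle y|+\eta|S\triangle S'|+\eta^2|W|/2 .
\]
Start from $x=\emptyset$ and $y\sim\pi_\gamma^{S,\theta}$, and iterate. We see that the result of $J$ parallel $S'$-sweeps can be coupled with a sample from $\pi_\gamma^{S,\theta}$ at expected distance at most
\begin{equation}\label{eq:sweep}
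\big((1-\eta/2)^J+\eta\big)|W|+2|S\triangle S'|.
\end{equation}

We now use induction on $k$. The case $k=0$ is clear. Suppose that $X\sim\nu_k$ and a sampler $X'$ are coupled at expected distance at most $\varepsilon|W|/4$. Delete elements from both sets with probability $\theta$, using the same coins, to get $S$ and $S'$. Then $|S\triangle S'|\le|X\triangle X'|$. Choose $\eta$ and $J$ with $(1-\eta/2)^J+\eta\le\varepsilon/2$, and run $J$ parallel $S'$-sweeps. By \eqref{eq:sweep}, the result is within expected distance $\varepsilon|W|$ of a sample from $\nu_{k+1}$. If every new random choice is made with a fresh coordinate of the labels, then the result is a sampler by \eqref{eq:odds} and Lemma \ref{lem:closure}.
\end{proof}

\begin{lemma}\label{lem:Z}
For $0<\gamma\le1$, the function $\Psi(\gamma)=|V|^{-1}\log Z(\gamma)$ of $B$ is estimable.
\end{lemma}

\begin{proof}
With $C_2=2\log\frac2{1-\rho}$ we have $-C_2|V|\le\mathcal E\le0$. So $\Psi$ is $C_2$-Lipschitz in $\gamma$, and for $0<\gamma\le1$ we have $\KL(\nu_0\,\|\,\pi_\gamma)\le(C_2+\log\frac1\delta)|V|$. Given $\varepsilon>0$, Lemma \ref{lem:field} provides a constant $k$ with $\KL(\nu_k\,\|\,\pi_\gamma)\le\varepsilon|V|$. Let
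\[
e_\gamma=|V|^{-1}\E_{\nu_k}\mathcal E .
\]
For any sampler $X'$, the function $|V|^{-1}\E\,\mathcal E(X')$ is estimable by Lemma \ref{lem:closure}(b). Since $\mathcal E$ is $L$-Lipschitz, Lemma \ref{lem:sim} shows that $e_\gamma$ is estimable too. For every real $\gamma'$ we have
\begin{equation}\label{eq:subgrad}
\Psi(\gamma')-\Psi(\gamma)-(\gamma'-\gamma)e_\gamma=\frac{\KL(\nu_k\,\|\,\pi_{\gamma'})-\KL(\nu_k\,\|\,\pi_\gamma)}{|V|}\ge-\varepsilon .
\end{equation}

Now let $J$ be a positive integer and $\gamma_j=j\gamma/J$. Apply \eqref{eq:subgrad} at $\gamma_j$ for $j=1,\dots,J$, with $\gamma'=\gamma_{j\pm1}$ and $\varepsilon=J^{-2}$. We get
\[
\Psi(\gamma_j)-\Psi(\gamma_{j-1})-J^{-2}\le\frac\gamma Je_{\gamma_j}\le\Psi(\gamma_{j+1})-\Psi(\gamma_j)+J^{-2}.
\]
Summing over $j$, we see that the estimable function $\frac\gamma J\sum_je_{\gamma_j}$ is within $(2C_2+1)/J$ of $\Psi(\gamma)-\Psi(0)$. Since $\Psi(0)=\log(2+2\delta)$ is constant, the lemma follows.
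\end{proof}

Let $0<\beta\le2$. Keeping only the terms with $s=s'$ gives the first inequality below, and $ab\le(a^2+b^2)/2$ gives the second:
\[
\sum_s\mu_\rho(s)^\beta\le Z(\beta/2)\le(1+\delta)^{|V|}\sum_s\mu_\rho(s)^\beta .
\]
Using Lemma \ref{lem:Z} and letting $\delta\to0$, we conclude that $H_\beta(B^\rho)/|V|$ is estimable if $\beta\ne1$. Next, apply \eqref{eq:subg} to $B^\rho$, with $f=L^{-1}\log\mu_\rho$ and $\lambda=(\beta-1)L$. This gives
\[
0\le(1-\beta)\big(H_\beta(B^\rho)-H_1(B^\rho)\big)\le C_0L^2(\beta-1)^2|V|.
\]
Letting $\beta\to1$, we see that $H_1(B^\rho)/|V|$ is estimable as well. Finally, by Lemma \ref{lem:noise}, $H_\beta(B^\rho)/|V|$ tends to $H_\beta(B)/|V|$ uniformly in $B$ as $\rho\to1$. This proves Theorem \ref{thm:main}.

\section{Tight sequences: The proof of Theorem \ref{thm:local}}\label{sec:local}

Tightness is only a condition on pairs of sites. The next lemma lets us pass from pairs to cumulants of all orders.

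\begin{lemma}\label{lem:far}
Let $B$ be strongly Rayleigh, let $U,U'\subset V$ be disjoint, and let $o\in U$. Put $\Gamma=\sum_{i\in U,\,j\in U'}|\Cov(\sigma_i,\sigma_j)|$. If $z\in[-\frac12,\frac12]^V$ is supported on $U\cup U'$, then
\[
|u_o(z)-u_o(z\one_U)|\le24\cdot3^{|U|}\,\Gamma .
\]
\end{lemma}

\begin{proof}
For $w\in[-\frac12,\frac12]^V$ supported on $U'$, let $\E_w$ refer to the tilt with density $\prod_j(1+w_j\sigma_j)/p(w)$. Let $w_\pm=\pm\frac12\one_{U'}$ and $\Sigma=\sum_{i\in U}\sigma_i$.

For $i\in U$, consider the real rational function $f(t)=u_i(t\one_{U'})$. For $t\in[-\frac12,\frac12]$ it equals $\E_{t\one_{U'}}\sigma_i$, and it has no poles in the unit disc. When all the variables are in the upper half-plane, stability and the formula $u_i=1/(z_i-\zeta)$ show that $\operatorname{Im}u_i\le0$. By continuity, $\operatorname{Im}f\le0$ on the upper half-plane. Hence the partial fraction expansion of $f$ has the form
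\[
f(t)=b-a_0t+\sum_{l\ge1}\frac{a_l}{t-t_l},\qquad a_l\ge0,\quad t_l\in\R,\quad|t_l|\ge1 .
\]
For $t\in[-\frac12,\frac12]$, this gives $-f'(t)\le-4f'(0)=-4\sum_{j\in U'}\Cov(\sigma_i,\sigma_j)$. Integrating and summing over $i$, we get
\[
\E_{w_-}\Sigma-\E_{w_+}\Sigma\le4\Gamma .
\]

Let $Q$ be a function of the spins in $U$, and let $j\in U'$. Then $\partial_{w_j}\E_wQ=\Cov_w\big(Q,\frac{\sigma_j}{1+w_j\sigma_j}\big)$. If $Q$ is increasing, this is non-positive by (R2). If $|Q|\le1$, then both $\Sigma+Q$ and $\Sigma-Q$ are increasing, so $|\partial_{w_j}\E_wQ|\le-\partial_{w_j}\E_w\Sigma$. Integrating along the segment from $w_-$ to $w$, we find that
\[
|\E_wQ-\E_{w_-}Q|\le\E_{w_-}\Sigma-\E_w\Sigma\le4\Gamma .
\]
This also holds for $w=0$. So for every $Q$ we have $|\E_wQ-\E Q|\le8\Gamma\|Q\|_\infty$.

Finally, with $w=z\one_{U'}$,
\[
u_o(z)=\frac{\E_w\,\sigma_o\prod_{i\in U\setminus o}(1+z_i\sigma_i)}{\E_w\prod_{i\in U}(1+z_i\sigma_i)} .
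\]
For $w=0$ the same ratio is $u_o(z\one_U)$, whose absolute value is at most $2$. Both integrands are bounded by $(3/2)^{|U|}$, and the denominator is at least $2^{-|U|}$. The lemma follows.
\end{proof}

From now on $(G_n,B_n)$ is as in Theorem \ref{thm:local}, and $o$ is a uniform random vertex of $G_n$. Let
\[
\Delta_{k,r}(y)=q_k(y)_o-q_k(y\one_{N_r(o)})_o .
\]

\begin{lemma}\label{lem:quasilocal}
For every $k$, we have
$\displaystyle\lim_{r\to\infty}\limsup_{n\to\infty}\E\max_{y\in[-1,1]^{V_n}}|\Delta_{k,r}(y)|=0$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. We claim that for every $r$ there is an $R>r$ such that
\begin{equation}\label{eq:shell}
\limsup_{n\to\infty}\E\max\big\{|\Delta_{k,r}(y)|:\ y\in[-1,1]^{V_n},\ y=0\text{ on }N_R(o)\setminus N_r(o)\big\}\le\varepsilon .
\end{equation}
Apply Lemma \ref{lem:far} with $U=N_r(o)$ and $U'=V_n\setminus N_R(o)$. For $y$ as in \eqref{eq:shell}, the function $t\mapsto u_o(ty)-u_o(ty\one_U)$ is holomorphic in the unit disc and bounded there by $2/(1-|t|)$. On $[-\frac12,\frac12]$ it is bounded by $24\cdot3^{|U|}\Gamma$, and its $k$th Taylor coefficient is $\Delta_{k,r}(y)$. By Montel's theorem and the identity theorem, $|\Delta_{k,r}(y)|\le\varepsilon/2$ as soon as $\Gamma$ is below a positive threshold depending only on $k,r,D$ and $\varepsilon$. In any case $|\Delta_{k,r}(y)|\le2e(k+1)$. We also have
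\[
\E\Gamma\le\frac{(D+1)^r}{|V_n|}\sum_{d_{G_n}(i,j)>R-r}|\Cov(\sigma_i,\sigma_j)|.
\]
So \eqref{eq:shell} follows from tightness and Markov's inequality.

Choose $0=r_0<r_1<\dots<r_{k+1}$ such that \eqref{eq:shell} holds for each pair $(r_a,r_{a+1})$. This gives $k+1$ disjoint shells $N_{r_{a+1}}(o)\setminus N_{r_a}(o)$, where $0\le a\le k$. Put $r=r_{k+1}$. If $y$ vanishes on shell $a$, then so does $y\one_{N_r(o)}$, and
\begin{equation}\label{eq:twice}
\Delta_{k,r}(y)=\Delta_{k,r_a}(y)-\Delta_{k,r_a}(y\one_{N_r(o)}).
\end{equation}
For $J\subset\{0,\dots,k\}$, let $y^J$ be obtained from $y$ by setting it to zero on the shells indexed by $J$. Every monomial of degree $k$ misses one of the shells, so by inclusion--exclusion
\[
\Delta_{k,r}(y)=\sum_{J\ne\emptyset}(-1)^{|J|+1}\Delta_{k,r}(y^J).
\]
Together with \eqref{eq:shell} and \eqref{eq:twice}, this gives $\limsup_n\E\max_y|\Delta_{k,r}(y)|\le2^{k+2}\varepsilon$. The identity in \eqref{eq:twice} holds for all $y$ and any two nested balls. So passing to a larger radius at most doubles this bound.
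\end{proof}

Call a random vector $Y$, defined for every $(G_n,B_n)$, \emph{local} if for some $r$ each $Y_i$ is one fixed bounded function of the $r$-sample at $i$ and the labels in $N_r(i)$. This function is required to be isomorphism invariant, measurable in the labels, and continuous in the law of $B_n\cap N_r(i)$. Averaging over the labels gives a continuous function of the $r$-sample. So $\E Y_o$ converges for every local $Y$.

We claim that for every polynomial rule $Y$ and every $\varepsilon>0$, there is a local $Y'$ with $\limsup_n\E|Y_o-Y'_o|\le\varepsilon$. By truncation, $Y'$ can always be given the same bound $M$ as $Y$. The claim is trivial for $Y_i=f(\omega_i)$, and it passes to linear combinations and products. If $Y'$ approximates $Y$, then $q_k(Y')$ approximates $q_k(Y)$ by Lemma \ref{lem:analytic}(c). By Lemma \ref{lem:quasilocal}, applied to $y=Y'/M$, the vector $q_k(Y')$ is in turn approximated by $i\mapsto q_k(Y'\one_{N_r(i)})_i$ for large $r$. This last vector is local, because the values of $c$ on tuples from $N_r(i)$ are polynomials in the law of $B_n\cap N_r(i)$. The claim follows by induction.

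Thus the mean of every polynomial rule converges, and $(B_n)$ is cumulant convergent by Lemma \ref{lem:means}. Theorem \ref{thm:main} gives the existence of $h_\beta$. Interlacing two tight sequences with the same limiting samples shows that they have the same $h_\beta$.

It remains to prove \eqref{eq:h1}. We use the random ordering argument of \cite{bckl}, as was done in \cite{mes}. The inner limit in \eqref{eq:h1} exists, since $\bar h_r$ is the average of a continuous function of the $r$-sample, and it is non-increasing in $r$. By the chain rule, $H_1(B)/|V|=\E H(\sigma_o\mid\sigma_j,\ j\in\Pi_o)$. Hence
\[
\frac{H_1(B_n)}{|V_n|}\le\bar h_r(G_n,B_n)\le\bar h_r(G_n,B_n^\rho),
\]
where the second inequality is obtained by conditioning on the flips. For $o\notin S$ we have
\[
\E[\sigma_o^\rho\mid\sigma_j^\rho,\ j\in S]=\rho\,u_o(\rho\sigma^\rho\one_S)=\sum_{k\ge0}\rho^{k+1}q_k(\sigma^\rho\one_S)_o .
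\]
Compare the choices $S=\Pi_o$ and $S=\Pi_o\cap N_r(o)$. Lemmas \ref{lem:analytic}(b) and \ref{lem:quasilocal}, and the uniform continuity of the binary entropy function, give
\[
\lim_{r\to\infty}\limsup_{n\to\infty}\Big|\bar h_r(G_n,B_n^\rho)-\frac{H_1(B_n^\rho)}{|V_n|}\Big|=0 .
\]
By Lemma \ref{lem:noise}, the right side of \eqref{eq:h1} therefore lies between $h_1$ and $h_1+\epsilon_1(\rho)$. Letting $\rho\to1$ completes the proof of Theorem \ref{thm:local}.

\section{The remaining orders: The proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

For $\beta=0$, let $G_n$ consist of $n$ disjoint edges. On each edge, take the projection onto the vector $(\cos\alpha_n,\sin\alpha_n)$, where $\alpha_n=1/n$ for odd $n$ and $\alpha_n=0$ for even $n$. This sequence is tight and convergent, while $H_0(B^{P_n})/|V_n|$ alternates between $\frac12\log2$ and $0$.

Now let $\beta>2$. Let $G$ be a $d$-regular graph on $V$ with adjacency matrix $M$. Put $A=\sgn(M)$, where $\sgn(0)=1$, so that $A$ is symmetric and orthogonal. Let $\tilde G$ be the bipartite double cover of $G$, with vertex set $V\times\{1,2\}$ and adjacency matrix $\tilde M=\left(\begin{smallmatrix}0&M\\M&0\end{smallmatrix}\right)$. We compare the orthogonal projections
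\[
P=\frac{I+A}2\quad\text{on }G,\qquad\qquad\tilde P=\frac12\begin{pmatrix}I&A\\A&I\end{pmatrix}\quad\text{on }\tilde G .
\]
The size of the determinantal process of a projection equals its rank. As $\tilde P$ has rank $|V|$, we get $\P(B^{\tilde P}=V\times\{1\})=\det(I/2)=2^{-|V|}$. This single term shows that
\begin{equation}\label{eq:cover}
\frac{H_\beta(B^{\tilde P})}{2|V|}\le\frac\beta{2(\beta-1)}\log2<\log2 ,
\end{equation}
where the fraction is read as $1/2$ for $\beta=\infty$. The next lemma shows that $P$ behaves differently when $G$ is a good expander.

\begin{lemma}\label{lem:free}
Consider a sequence of $d$-regular graphs $G$ along which both $d$ and the girth tend to infinity. Suppose that $\|Mv\|_2\le2\sqrt d\,\|v\|_2$ for all $v\perp\one$. Then $H_\infty(B^P)/|V|\to\log2$.
\end{lemma}

\begin{proof}
Write $\tau=|V|^{-1}\Tr$. Counting closed walks in the $d$-regular tree shows that the spectral distribution of $M/\sqrt d$ tends to the semicircle law, together with all its moments. In particular, $P$ has rank $(\frac12+o(1))|V|$. Let $s$ be a most likely spin vector of $B^P$, and let $S=\diag(s)$. The average $\bar s$ of the entries of $s$ tends to $0$, so
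\begin{equation}\label{eq:mix}
|V|^{-1}\|Ms\|_1\le|V|^{-1/2}\|Ms\|_2\le d|\bar s|+2\sqrt d=o(d).
\end{equation}

Let $M_\ell$ be the matrix that counts non-backtracking walks of length $\ell$. We claim that for fixed $\ell_1,\dots,\ell_k\ge1$ with sum $\ell$,
\begin{equation}\label{eq:nb}
d^{-\ell/2}\,\tau(SM_{\ell_1}SM_{\ell_2}\cdots SM_{\ell_k})\to0 .
\end{equation}
The trace is a sum over closed walks made of $k$ non-backtracking segments. The weight of a walk is the product of $s$ over the starting points of its segments. Once the girth exceeds $\ell$, such a walk covers a tree with $j\le\ell/2$ edges. Group the walks according to which of their positions are at the same vertex. The number of groups is bounded, and the walks in a group correspond to the injective homomorphisms of a fixed tree into $G$. There are at most $|V|d^j$ of these, so only the groups with $j=\ell/2$ matter.

In such a group every edge is crossed exactly twice. Take a leaf of the tree. The cyclic walk visits it once and turns back there, so the leaf is the starting point of exactly one segment. Fix the image of the rest of the tree, and let $v$ be the image of the neighbor of the leaf. Summing over the image of the leaf gives the factor $(Ms)_v+O(\ell)$. So the group contributes at most $d^{j-1}(\|Ms\|_1+O(\ell|V|))$ in absolute value. By \eqref{eq:mix} this is $o(|V|d^j)$, which proves \eqref{eq:nb}.

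We have $M_1=M$, $M_2=M^2-dI$, and $M_{\ell+1}=MM_\ell-(d-1)M_{\ell-1}$ for $\ell\ge2$. Hence for a fixed odd polynomial $f$, the matrix $Q=f(M/\sqrt d)$ is a linear combination, with bounded coefficients, of the matrices $d^{-\ell/2}M_\ell$ with odd $\ell\le\deg f$. By \eqref{eq:nb}, $\tau((SQ)^k)\to0$ for every $k\ge1$. In terms of the norms $\|X\|_{(k)}=\tau(|X|^k)^{1/k}$, H\"older's inequality gives
\[
|\tau((SA)^k)-\tau((SQ)^k)|\le k\|A-Q\|_{(k)}\big(1+\|A-Q\|_{(k)}\big)^{k-1}.
\]
Here $\|A-Q\|_{(k)}$ tends to the $L^k$ distance of $\sgn$ and $f$ under the semicircle law, which can be made arbitrarily small by the choice of $f$. Thus $\tau((SA)^k)\to0$ for all $k\ge1$.

Since $SA$ is orthogonal, its eigenvalues become equidistributed on the unit circle. On the circle, the function $\log|1+\zeta|$ is upper semicontinuous, bounded above, and has mean zero. Therefore, by \eqref{eq:det},
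\[
\P(\sigma=s)=2^{-|V|}\det(I+SA)\le2^{-|V|}e^{o(|V|)}.
\]
As $H_\infty(B^P)\le|V|\log2$ always holds, the lemma follows.
\end{proof}

Suppose that $d-1$ is a prime congruent to $1$ modulo $4$. Lubotzky, Phillips and Sarnak \cite{lps} constructed connected non-bipartite $d$-regular graphs $G_1,G_2,\dots$ whose girth tends to infinity, and whose eigenvalues other than $d$ are at most $2\sqrt{d-1}$ in absolute value. Let $P_n$ and $\tilde P_n$ be the corresponding projections. We can fix $d$ so large that
\begin{equation}\label{eq:base}
\liminf_{n\to\infty}\frac{H_\beta(B^{P_n})}{|V_n|}\ge\liminf_{n\to\infty}\frac{H_\infty(B^{P_n})}{|V_n|}>\frac\beta{2(\beta-1)}\log2 ,
\end{equation}
since otherwise a diagonal sequence would contradict Lemma \ref{lem:free}.

Let $M_\infty$ be the adjacency operator of the $d$-regular tree. Its spectral measure is symmetric and has no atoms, and it is the limit of the spectral distributions of the $G_n$ \cite{mckay}. Given $\varepsilon>0$, choose an odd polynomial $f$ whose squared $L^2$ distance from $\sgn$ under this measure is less than $\varepsilon$. Since $f$ is odd, $f(\tilde M)=\left(\begin{smallmatrix}0&f(M)\\f(M)&0\end{smallmatrix}\right)$. So for large $n$, the squared Hilbert--Schmidt norms of
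\[
P_n-\tfrac12\big(I+f(M)\big)\qquad\text{and}\qquad\tilde P_n-\tfrac12\big(I+f(\tilde M)\big)
\]
are at most $\varepsilon|V_n|$. The entries of $f(M)$ and $f(\tilde M)$ vanish beyond distance $\deg f$. On balls of a fixed radius they agree, for large $n$, with those of $f(M_\infty)$. Since $\varepsilon$ is arbitrary, both $(G_n,P_n)$ and $(\tilde G_n,\tilde P_n)$ converge to the tree with the kernel $\frac12(I+\sgn M_\infty)$, and both are tight. The graphs are connected, so tightness also holds with the supremum over $n$. By \eqref{eq:cover} and \eqref{eq:base}, interlacing the two sequences gives a counterexample with degree $d$.

Finally, we reduce the degrees to $3$. Number the edges at each vertex of $G_n$ by $1,\dots,d$, and lift the numbering to $\tilde G_n$. After passing to a subsequence, the numbered graphs $G_n$ converge. The numbered graphs $\tilde G_n$ have the same limit, because the girth tends to infinity. Replace each vertex by a $d$-cycle whose $j$th vertex receives the edge numbered $j$, and replace each kernel by its tensor product with the $d\times d$ identity matrix. The graphs are now cubic, and the two sequences are still tight with a common limit. Each new process consists of $d$ independent copies of the old one, so the normalized entropies are unchanged. This proves Theorem \ref{thm:sharp}.

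\begin{question}
In Theorem \ref{thm:local}, is $(1-\beta)h_\beta$ always differentiable on $(0,2)$? By the G\"artner--Ellis theorem, a positive answer would give the exact large deviation rates of the normalized log-probability of $B_n$ in the corresponding range.
\end{question}

\end{document}
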